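# Complete reductions of the Casoratian solutions to the classical and nonlocal semi-discrete modified Korteweg-de Vries equations with nonzero backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bilinearization-reduction approach gives sufficient conditions for a quasi double Casoratian solution of the coupled semi-discrete modified Korteweg-de Vries equations to satisfy a reduction. We weaken these conditions and solve the converse problem, for every order, Jordan structure and background. For seven of the eight reduced equations, the weakened conditions produce all reduced Casoratian solutions that are finite at $t=0$. For the defocusing reverse-space-time complex equation there is exactly one obstruction, a sign. On a plane background of amplitude $p$ it occurs precisely when $0<p<1$, and one two-periodic background then generates all the missing solutions. Bounded missing solutions of every order are given explicitly. For the focusing classical complex equation, the possible values of a solution with given spectrum are shown to fill a hyperbolic disc.

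**Highlights**

- The reduced Casoratian solutions are characterized by necessary and sufficient conditions.
- Bounded solutions outside the known reduction are constructed at every order.
- The exact range of the focusing solutions is found on arbitrary backgrounds.

## 1 Introduction

The subject of this paper is the semi-discrete modified Korteweg-de Vries (sd-mKdV) equation
$$\partial_tQ_n=(1-\delta Q_n^2)(Q_{n+1}-Q_{n-1}),\qquad (n,t)\in\mathbb Z\times\mathbb R,\tag{1}$$
together with its complex and nonlocal versions. The signs $\delta=-1$ and $\delta=1$ give the focusing and defocusing cases. These equations belong to the Ablowitz-Ladik (AL) hierarchy (Ablowitz and Ladik, 1976), and nonlocal reductions go back to Ablowitz and Musslimani (2013, 2017).

In the bilinearization-reduction approach of Chen et al. (2018), a coupled system is solved by determinants, whose two generating vectors are then tied together by a matrix $T$. The approach was extended to nonzero backgrounds for the nonlinear Schrödinger (NLS) equations by Zhang et al. (2023), and for their lattice versions by Deng et al. (2024a). The work closest to ours is Deng et al. (2024b). Its Theorem 1 gives quasi double Casoratian solutions of the coupled sd-mKdV equations, and its Theorem 2 gives constraints under which they satisfy four reductions.

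More recent work includes solitons of continuous equations on elliptic backgrounds (Shi and Feng, 2026), regular defocusing AL breathers (Coppini and Prinari, 2026), and inverse scattering for the nonlocal AL equation (Liu et al., 2024; Xu and Xu, 2026). Adriazola and Kevrekidis (2026) proved a sharp amplitude bound for focusing AL solitons with distinct real eigenvalues on the zero background.

The constraints of the bilinearization-reduction approach are only known to be sufficient. To our knowledge, it has not been determined which reduced solutions they miss. Theorems 2 and 3 answer this question for the sd-mKdV equations, and Theorems 4 and 5 describe the resulting solutions.

Our tools are classical. We use polynomial Darboux matrices (Neugebauer and Meinel, 1984; Geng, 1989), their realization by linear data (Gohberg et al., 1982), their symmetries (Mikhailov, 1981) and their factorization (Terng and Uhlenbeck, 2000). The main step is an averaging argument modelled on Hilbert's Theorem 90.

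Sec. 2 fixes the equations, and Sec. 3 identifies Casoratians with Darboux matrices. Sec. 4 proves the reduction theorems. Sec. 5 treats the dynamics, and Sec. 6 concludes.

## 2 The unreduced system and its reductions

We start from
$$\partial_tQ_n=(1-Q_nR_n)(Q_{n+1}-Q_{n-1}),\qquad \partial_tR_n=(1-Q_nR_n)(R_{n+1}-R_{n-1}).\tag{2}$$
With $w$ the square of the usual spectral parameter, (2) is equivalent to $\partial_tU_n=V_{n+1}U_n-U_nV_n$, where $U_n=U(Q_n,R_n)$ and
$$U(Q,R)=\begin{bmatrix}w&wQ\\R&1\end{bmatrix},\qquad 
V_n=\begin{bmatrix}\frac{w-w^{-1}}2-Q_nR_{n-1}&wQ_n+Q_{n-1}\\R_{n-1}+w^{-1}R_n&\frac{w^{-1}-w}2-R_nQ_{n-1}\end{bmatrix}.$$
The eight reduced equations come from $\delta=\pm1$ and
$$R_n=\delta Q_n,\tag{3a}$$
$$R_n=\delta Q_n^*,\tag{3b}$$
$$R_n=\delta Q_{-n}(-t),\tag{3c}$$
$$R_n=\delta Q_{-n}^*(-t).\tag{3d}$$
The first two reductions are classical and the last two are nonlocal. A bar denotes the identity for (3a) and (3c), and complex conjugation for (3b) and (3d). On functions of $w$ it acts on the coefficients.

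A *solution* has all $Q_n,R_n$ analytic near $t=0$. Since (2) fixes their Taylor coefficients, a solution is determined by its values at $t=0$. Each reduction is the fixed-point condition of a symmetry of (2), so it needs to be checked only at $t=0$.

A *background* is a solution $(q_n,r_n)$ with all $\alpha_n=1-q_nr_n$ nonzero. We also write $\beta_n=1-Q_nR_n$.

## 3 Casoratian solutions and Darboux matrices

A *datum* of order $N$ consists of an invertible $2N\times2N$ matrix $W$, a constant $\gamma\ne0$, and vectors $x_n,y_n\in\mathbb C^{2N}$ satisfying
$$x_{n+1}=W(x_n+q_ny_n),\qquad y_{n+1}=r_nx_n+y_n,\qquad \partial_t\begin{bmatrix}x_n\\y_n\end{bmatrix}=V_n(W)\begin{bmatrix}x_n\\y_n\end{bmatrix}.\tag{4}$$
Here $V_n$ is built from the background, and $x_0(0),y_0(0)$ are arbitrary. Writing $x,y$ for $x_n,y_n$, put
$$\begin{aligned}
F_n&=|x,Wx,\dots,W^{N-1}x;\ y,Wy,\dots,W^{N-1}y|,\\
G_n&=|x,\dots,W^{N-1}x,W^N(x+q_ny);\ Wy,\dots,W^{N-1}y|,\\
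H_n&=|Wx,\dots,W^{N-1}x;\ r_nx+y,Wy,\dots,W^Ny|,
\end{aligned}$$
$$Q_n=-\frac{G_n}{\gamma F_n},\qquad R_n=-\frac{\gamma H_n}{F_n\det W}.\tag{5}$$

The datum is *regular* if $F_n(0)\neq0$ for all $n$. We then call (5) a *Casoratian solution of order $N$*. Whenever (5) is defined, regularity just means that it has no pole at $t=0$ (see Appendix A).

**Remark 1.** Let $A,\Phi_n,\Psi_n,m$ be as in Deng et al. (2024b). Their solutions are recovered by taking
$$N=m+1,\quad W=A^2,\quad \gamma=-\det A,\quad x_n=\lambda_nA^{n+1}\Phi_n,\quad y_n=\lambda_nA^n\Psi_n,$$
where $\lambda_0(0)=1$, $\lambda_{n+1}=\alpha_n^{1/2}\lambda_n$ and $2\partial_t\ln\lambda_n=-q_nr_{n-1}-r_nq_{n-1}$. Up to an overall sign, their family is therefore the case $\gamma^2=\det W$.

From here to the end of Sec. 4, quantities are evaluated at $t=0$. Let all $\beta_n$ be nonzero. An *intertwiner* of degree $N$ from $(q,r)$ to $(Q,R)$ is a sequence of polynomial matrices
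$$D_n=\sum_{j=0}^N\begin{bmatrix}a_n^{(j)}&b_n^{(j)}\\c_n^{(j)}&d_n^{(j)}\end{bmatrix}w^j,\qquad b_n^{(0)}=c_n^{(N)}=0,\tag{6}$$
such that
$$D_{n+1}U(q_n,r_n)=U(Q_n,R_n)D_n.\tag{7}$$
These intertwiners form a linear space. Define $\rho_0=1$ and $\rho_{n+1}=\rho_n\beta_n/\alpha_n$. Appendix A shows that the four *corners*
$$\ell_1=a_n^{(N)},\qquad \ell_2=d_n^{(0)},\qquad \ell_3=d_n^{(N)}/\rho_n,\qquad \ell_4=a_n^{(0)}/\rho_n$$
do not depend on $n$. An intertwiner with four nonzero corners is a *Darboux matrix*.

For a row $\mathbf u=(u,v)$ of Laurent polynomials, set $\pi_n(\mathbf u)=u(W)x_n+v(W)y_n$. By (4),
$$\pi_{n+1}(\mathbf u)=\pi_n\big(\mathbf u\,U(q_n,r_n)\big).$$
Both matrices $U$ in (7) have Laurent polynomial inverses. Hence, if the rows of an intertwiner lie in $\ker\pi_n$ for one $n$, they do so for all $n$.

**Theorem 1.**

(i) *For a regular datum, (5) solves (2) and all $\beta_n$ are nonzero. For each $n$, exactly one matrix (6) has $a_n^{(N)}=1$, $d_n^{(0)}=\gamma$ and rows in $\ker\pi_n$. These matrices form a Darboux matrix from the background to (5), with*
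$$\ell_4/\ell_3=\det W/\gamma,\qquad \det D_n\propto\det(wI-W).$$
*The map $\pi_n$ is onto, and every polynomial row in its kernel is a polynomial combination of the rows of $D_n$.*

(ii) *Conversely, every Darboux matrix of degree $N\geq1$ from the background to a solution is a constant multiple of the matrix of a regular datum of order $N$. This datum gives that solution through (5).*

The proof is given in Appendix A.

## 4 Reductions

We first state the constraints and express them as a symmetry of $D$. We then prove the converse and specialize to plane backgrounds.

### 4.1 Reductions of the double Casoratians

A datum is *constrained* if some matrix $T$ satisfies Table 1. For (3c) we take $\delta_0=\delta$. For (3d), the sign $\delta_0=\pm1$ of the background may differ from the sign $\delta$ of the solution.

**Table 1.** Constraints at $t=0$.

| reduction | background | matrices | vectors | constant |
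|---|---|---|---|---|
| (3a), (3b) | $r_n=\delta\bar q_n$ | $W^{-1}T=T\bar W,\ \ T\bar T=\delta I$ | $y_0=T\bar x_0$ | $\gamma\bar\gamma=1$ |
| (3c), (3d) | $r_n=\delta_0\bar q_{-n}$ | $WT=T\bar W,\ \ T\bar T=-\delta_0\alpha_0I$ | $y_1=T\bar x_0$ | $\gamma\bar\gamma=\delta\delta_0\det W$ |

**Remark 2.** Suppose a matrix $T'$ satisfies the constraints of Deng et al. (2024b). Then Table 1 holds with $T=AT'$ in the classical cases, and with $T=\alpha_0^{1/2}T'$ in the nonlocal cases (where $\alpha_0>0$ for (3d)).

Table 1 is weaker, because it requires no square root of $W$ compatible with $T$. It also covers $\alpha_0<0$ and $\delta\ne\delta_0$. For example, take $\delta_0=-1$, $T=\sqrt{\alpha_0}\,I$ and a real $W$ with $\det W<0$. This turns a focusing background of (3d) into a defocusing solution.

Put
$$S=\begin{bmatrix}0&1\\\delta&0\end{bmatrix},\qquad S_\delta=\begin{bmatrix}0&w\\-\delta&0\end{bmatrix},$$
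and define
$$(\sigma D)_n=\begin{cases}w^NS\,\bar D_n(1/w)\,S^{-1}&\text{(classical)},\\[1mm] \bar\rho_{1-n}^{\,-1}\,S_\delta\,\bar D_{1-n}(w)\,S_{\delta_0}^{-1}&\text{(nonlocal)}.\end{cases}\tag{8}$$
Both operations preserve the form (6). Direct multiplication gives
$$wS\,U(Q,R)|_{w\to1/w}\,S^{-1}=U(\delta R,\delta Q)=S_\delta\,\operatorname{adj}U(Q,R)\,S_\delta^{-1}.$$
Also, (7) at the site $-n$ can be written as
$$\rho_{-n}^{-1}D_{-n}\operatorname{adj}U(q_{-n},r_{-n})=\operatorname{adj}U(Q_{-n},R_{-n})\,\rho_{1-n}^{-1}D_{1-n}.$$
Thus $\sigma D$ is an intertwiner from the background to $(\delta\bar R_{\pm n},\delta\bar Q_{\pm n})$, with the upper sign in the classical cases. In particular, if $D$ is a Darboux matrix and $\sigma D$ is a constant multiple of $D$, then $(Q,R)$ satisfies the reduction.

**Lemma 1.** *A regular datum is constrained if and only if its Darboux matrix satisfies $\sigma D=\zeta D$ for a constant $\zeta$.*

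*Proof.* Define a site $n_*$ and a map $\mathcal J$ on rows by
$$\begin{aligned}n_*&=0,& \mathcal J(u,v)&=(\delta\bar v(1/w),\ \bar u(1/w))&&\text{(classical)},\\ n_*&=1,& \mathcal J(u,v)&=(-\delta_0\bar v/w,\ \bar u)&&\text{(nonlocal)}.\end{aligned}$$
By (8), the rows of $(\sigma D)_{n_*}$ are the images under $\mathcal J$ of the rows of $D_0$, up to order and nonzero monomial factors.

Write $\theta v=T\bar v$. We claim that the matrix and vector conditions of Table 1 are equivalent to
$$\theta\circ\pi_0=\pi_{n_*}\circ\mathcal J.\tag{9}$$
Since $\pi_0$ is onto, (9) amounts to the relation between $W$ and $T$ together with
$$\begin{aligned}\theta x_0&=y_0,&\theta y_0&=\delta x_0&&\text{(classical)},\\ \theta x_0&=y_1,&\theta y_0&=-\delta_0(x_0+q_0y_0)&&\text{(nonlocal)}.\end{aligned}$$
Given the first equation of each pair, the second is equivalent to $\theta^2x_0=\delta x_0$, respectively $\theta^2x_0=-\delta_0\alpha_0x_0$. In the nonlocal case this follows from
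$$\theta^2x_0=\theta(r_0x_0+y_0)=\delta_0q_0(r_0x_0+y_0)+\theta y_0.$$
Now $\theta^2=T\bar T$ commutes with $W$ and $\theta$, and the vectors $x_0,\theta x_0$ generate $\mathbb C^{2N}$ under $W$. So the equation for $\theta^2x_0$ is equivalent to the condition on $T\bar T$. This proves the claim.

The ratio $\ell_2/\ell_1$ of $\sigma D$ is $1/\bar\gamma$ in the classical cases and $\delta\delta_0\det\bar W/\bar\gamma$ in the nonlocal cases. In the latter, $WT=T\bar W$ gives $\det\bar W=\det W$. So the last column of Table 1 says that this ratio equals $\gamma$.

If the datum is constrained, (9) puts the rows of $(\sigma D)_n$ in $\ker\pi_n$ for $n=n_*$, and hence for all $n$. The uniqueness in Theorem 1 then gives $\sigma D=\zeta D$.

Conversely, if $\sigma D=\zeta D$, then $\mathcal J$ maps $\ker\pi_0$ into $\ker\pi_{n_*}$. So (9) defines $\theta$, and hence $T$. The two ratios $\ell_2/\ell_1$ agree, which gives the last column. ∎

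### 4.2 The converse problem

Suppose now that a Casoratian solution satisfies one of the reductions. Its Darboux matrix $D$ need not be symmetric, because different data can give the same solution. We shall replace $D$ by a symmetric Darboux matrix.

The map $\sigma$ now sends the space of intertwiners from $(q,r)$ to $(Q,R)$ into itself, and $\sigma(cD)=\bar c\,\sigma D$.

In the classical cases $\bar\rho_n=\rho_n$. In the nonlocal cases $\bar\alpha_{-n}=\alpha_n$ and $\bar\beta_{-n}=\beta_n$, so $\rho_n\bar\rho_{1-n}=\beta_0/\alpha_0$ for all $n$. Since $S^2=\delta I$ and $S_\delta^2=-\delta wI$, we obtain
$$\sigma^2=\varepsilon,\qquad \varepsilon=\begin{cases}1&\text{(classical)},\\ \delta\delta_0\alpha_0/\beta_0&\text{(nonlocal)}.\end{cases}\tag{10}$$
In the two cases, the corners of $\sigma D$ are respectively
$$(\bar\ell_2,\ \bar\ell_1,\ \bar\ell_4,\ \bar\ell_3)\qquad\text{and}\qquad(\bar\ell_3,\ \delta\delta_0\bar\ell_4,\ \varepsilon\bar\ell_1,\ \delta\delta_0\varepsilon\bar\ell_2).\tag{11}$$

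A relation $\sigma\hat D=\zeta\hat D$ with $\hat D\neq0$ forces $\zeta\bar\zeta=\varepsilon$, whatever the degree of $\hat D$. This equation for $\zeta$ is solvable except for (3d) with $\varepsilon<0$. When it is solvable, put
$$\hat D=D+\zeta^{-1}\sigma D.$$
Then $\sigma\hat D=\sigma D+\bar\zeta^{-1}\varepsilon D=\zeta\hat D$. It remains to choose $\zeta$ so that no corner of $\hat D$ vanishes.

Let $h_i=\ell_i(\sigma D)/\ell_i(D)$. The $i$-th corner of $\hat D$ vanishes exactly when $\zeta=-h_i$.

- For (3b) and (3d), $\zeta$ ranges over a circle, so these four values can be avoided.
- For (3a) and (3c), $\zeta=\pm\sqrt\varepsilon$. By (11), the $h_i$ form two pairs, each with product $\varepsilon$. Both signs fail only if one pair equals $\sqrt\varepsilon$ and the other equals $-\sqrt\varepsilon$. By (11), this forces $\ell_2\ell_3/(\ell_1\ell_4)=-1$, that is, $\gamma^2=-\det W$.

Outside this exceptional case, $\hat D$ is a Darboux matrix of degree $N$ to the same solution. By Theorem 1(ii) and Lemma 1, it comes from a constrained datum.

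For a solution of (3d) with $\beta_0\neq0$, define
$$\operatorname{type}(Q)=\operatorname{sgn}\big(\delta-|Q_0(0)|^2\big)=\operatorname{sgn}(\delta\beta_0).$$
Define $\operatorname{type}(q)$ in the same way with $\delta_0$. By (10), $\varepsilon>0$ exactly when the two types agree. We have proved the main result.

**Theorem 2.** *Let the background be as in Table 1.*

(i) *Every regular constrained datum gives a solution of the corresponding reduced equation.*

(ii) *Every Casoratian solution of order $N$ that satisfies (3b) is given by a regular constrained datum of order $N$. The same holds for (3a) and (3c) if $\gamma^2\ne-\det W$, which includes the whole family of Remark 1.*

(iii) *A Casoratian solution of order $N$ that satisfies (3d) is given by a regular constrained datum of order $N$ if $\operatorname{type}(Q)=\operatorname{type}(q)$. Otherwise, no regular constrained datum of any order over this background gives it.*

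Focusing solutions of (3d) always have type $-1$. So in the setting of Deng et al. (2024b), where $\delta_0=\delta$ and $\gamma^2=\det W$, Table 1 is complete for seven of the eight equations on every background.

### 4.3 Plane backgrounds

Products of Darboux matrices are Darboux matrices. Moreover, (7) gives $\det D_n=\rho_n\det D_0$, so $\rho_n^{-1}\operatorname{adj}D_n$ is a Darboux matrix in the reverse direction.

Suppose that $\tilde q$ is one Casoratian solution of (3d), of order $N_0$, whose type is opposite to that of $q$. Any other such solution, of order $N$, is then a Casoratian solution of order $N+N_0$ over $\tilde q$. By Theorem 2(iii), it is given by a constrained datum over $\tilde q$. Thus two backgrounds always suffice.

For plane backgrounds we can say exactly when the second one is needed.

**Theorem 3.** *Let $(q_n,r_n)=(p,\delta_0p)$ with $p>0$ and $\alpha=1-\delta_0p^2\ne0$. Consider the Casoratian solutions that satisfy (3d), with either sign $\delta$.*

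(i) *If $\delta_0=-1$ or $p>1$, all of them are given by constrained data.*

(ii) *If $\delta_0=1$ and $p<1$, some are not. The missing solutions are exactly those given by regular constrained data over the stationary background*
$$\tilde q_n=1+i(-1)^n\sqrt{1-p^2},\qquad \tilde r_n=\tilde q_{-n}^{\,*}.\tag{12}$$
*A missing solution of order $N$ is obtained there at order $N+1$.*

*Proof.* (i) Write $U=U(p,\delta_0p)$ and $X_n=D_n^{-1}(\sigma D)_n$. Then $X_{n+1}=UX_nU^{-1}$, and every $X_n$ is rational in $w$ and analytic at $w=0$.

Near $w=0$, $U$ is analytically diagonalizable, and the ratio of its eigenvalues has a simple zero. In the eigenbasis, the off-diagonal entries of $X_n$ are those of $X_0$ times the $\pm n$-th powers of this ratio. They are analytic for all $n\in\mathbb Z$, so they vanish. Hence $X_n=u_1I+u_2U$, with rational functions $u_1,u_2$ independent of $n$.

Apply (8) to $\sigma D=DX$ and use $S_{\delta_0}US_{\delta_0}^{-1}=\operatorname{adj}U$. This gives
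$$\varepsilon I=(u_1I+u_2U)(\bar u_1I+\bar u_2\operatorname{adj}U).$$
The discriminant of $U$ is $(w+1)^2-4\alpha w$. It is negative near $w=1$ if $\alpha>1$, and near $w=-1$ if $\alpha<0$. Choose such a real $w$ away from the poles of $u_1,u_2$. On an eigenvector of $U$ with eigenvalue $\nu$, the matrix $\operatorname{adj}U$ acts as $\nu^*$. Therefore $\varepsilon=|u_1+u_2\nu|^2$. As $\varepsilon\ne0$, it is positive, and Theorem 2(iii) applies.

(ii) Put $s=(-1)^n$ and $g=p-i\sqrt\alpha$. Using $g(p+i\sqrt\alpha)=1$, one checks that
$$D_n=\begin{bmatrix}w+gs&(g-s)w\\1-gs&sw+g\end{bmatrix}$$
satisfies (7) from $(p,p)$ to (12). Its corners are $(1,g,1,g)$, so (12) is a Casoratian solution of order one. It has type $-1$, whereas the plane background has type $+1$. The statement now follows from Theorem 2(iii) and the discussion before the theorem. ∎

The last example has $\gamma^2=\det W=g^2$. It therefore belongs to the unreduced family of Deng et al. (2024b) with $m=0$, although their constraints over $(p,p)$ cannot produce it at any order.

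## 5 Dynamics

### 5.1 The focusing sd-mKdV equation

Consider (3b) with $\delta=-1$, which includes the real-valued focusing solutions of (1). Identify $Q\in\mathbb C$ with the point $(\sqrt{1+|Q|^2},Q)$ of the hyperboloid. The hyperbolic distance is then given by
$$\cosh\operatorname{dist}(Q,q)=\sqrt{(1+|Q|^2)(1+|q|^2)}-\operatorname{Re}(Qq^*).$$

**Theorem 4.** *Let the background be analytic on an interval $\mathcal I\ni0$, and take any constrained datum with $F\not\equiv0$.*

(i) *$F_n(t)$ has no zero in $\mathbb Z\times\mathcal I$.*

(ii) *With multiplicity, the spectrum of $W$ has the form $\{w_j,1/w_j^*\}_{j=1}^N$. Fix the constant phase of $Q$ by $\gamma=\prod_j(-w_j/|w_j|)$. Then*
$$\operatorname{dist}\big(Q_n(t),q_n(t)\big)\le L:=\sum_{j=1}^N\big|\ln|w_j|\big|.\tag{13}$$

(iii) *For any $(n,t)$ and any nonzero $w_1,\dots,w_N$, every point of the disc (13) is the value $Q_n(t)$ for some constrained datum with this spectrum and this $\gamma$.*

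*Proof.* The pair $(-W^nTy_n^*,\,W^nTx_n^*)$ solves (4) and equals $(x_n,y_n)$ at the origin. So $y_n=W^nTx_n^*$ everywhere. Since $W^nT$ satisfies the same matrix conditions as $T$, any point may serve as the origin.

(i) The map $\pi_n$ fails to be onto exactly when a left eigenvector of $W$ annihilates $x_n$ and $y_n$. By (4), this property does not depend on $(n,t)$. Since $F\not\equiv0$, $\pi_n$ is onto everywhere.

Suppose that $F$ vanishes at a point, taken as the origin. Then $\ker\pi_0$ contains a nonzero polynomial row $(u,v)$ of degree at most $N-1$. By (9), it also contains $w^{N-1}\mathcal J(u,v)$.

The determinant of these two rows equals $w^{N-1}(|u|^2+|v|^2)$ on $|w|=1$. So it is a nonzero polynomial of degree at most $2N-2$. By the dimension count in Appendix A, $\pi_0$ has rank at most $2N-2$, a contradiction.

(ii) First take the constrained datum of order one with
$$W=\operatorname{diag}(w_1,1/w_1^*),\quad x_0=(\xi,\eta^*)^T,\quad y_0=(\eta,-\xi^*)^T,\quad\gamma=-w_1/|w_1|,\tag{14}$$
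where $|\xi|^2+|\eta|^2=1$. It has $F_0=-1$, so it is regular by (i). With $L_1=\ln|w_1|$, formula (5) gives
$$Q_0=q_0\cosh L_1+v\sinh L_1,\qquad v=2\xi\eta^*+(|\eta|^2-|\xi|^2)q_0.$$
The point $(2\xi\eta^*,|\eta|^2-|\xi|^2)$ runs over the unit sphere. Hence $v$ fills the solid ellipse with semi-axis $\sqrt{1+|q_0|^2}$ along $q_0$ and semi-axis $1$ across it. The boundary of this ellipse is the projection to $\mathbb C$ of the unit tangent circle of the hyperboloid at $q_0$. So $Q_0$ fills exactly the closed disc of radius $|L_1|$ about $q_0$.

For general $N$, let $w_1$ be a root of $\det D_0$, and let $(\xi,\eta)^T$ be a unit null vector of $D_0(w_1)$. Since $\sigma D\propto D$, the vector $(\eta^*,-\xi^*)^T$ is a null vector of $D_0(1/w_1^*)$. The rows of $D_n$ therefore lie in the kernels belonging to (14).

By Theorem 1, $D_n=D_n'D_n^{[1]}$, where $D^{[1]}$ is the matrix of (14) and $D'$ is polynomial. Its behaviour at $w=0$ and $w=\infty$ shows that $D'$ is a Darboux matrix of degree $N-1$. Since $\sigma$ is multiplicative, $\sigma D'\propto D'$.

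After $N$ steps we have the form of the spectrum. The remaining factor is a constant diagonal matrix, which equals $I$ by the choice of $\gamma$. The triangle inequality gives (13).

(iii) Join $q_n(t)$ to the chosen point by a geodesic, and divide it into steps of lengths at most $|\ln|w_j||$. Realize these steps successively by (14). The product of their Darboux matrices satisfies $\sigma D\propto D$, so Theorem 1(ii) and Lemma 1 give the datum. ∎

Since $\operatorname{dist}(Q,0)=\operatorname{arsinh}|Q|$, we obtain
$$\big|\operatorname{arsinh}|Q_n|-\operatorname{arsinh}|q_n|\big|\le L.$$
Adriazola and Kevrekidis (2026, Lemma 3.5 and Corollary 3.6) proved the upper bound for one step at a real eigenvalue, and its sharp iteration from the zero background for distinct real eigenvalues. Theorem 4 gives the whole set of values, and allows any background, complex eigenvalues and Jordan blocks.

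For example, the rational solutions of Deng et al. (2024b) on the background $p$ have $w_j=(p+\sqrt{1+p^2})^2$. They therefore obey $|Q_n|\le\sinh((2N+1)\operatorname{arsinh}p)$ for all values of their parameters. For the related AL rogue waves and their peaks, see Ohta and Yang (2014) and Chen et al. (2021).

### 5.2 The reverse-space-time complex sd-mKdV equations

We now construct missing solutions of every order. Write $p=\sin\chi$ and $\alpha=\cos^2\chi$, with $0<\chi<\pi/2$. Let $M=2N-1$, and choose $\vartheta_1,\dots,\vartheta_M\in(0,\pi)$. Choose distinct angles $\phi_1,\dots,\phi_M$, all in $(0,\chi)$ if $\delta=1$ and all in $(\chi,\pi/2)$ if $\delta=-1$. Define
$$\mu_j=\tan(\phi_j-\chi)\cot\phi_j,\qquad \kappa_j=-\cot(\phi_j-\chi)\cot\phi_j,$$
$$E_j=e^{i\vartheta_j}\mu_j^n\,e^{\alpha(\mu_j-1/\mu_j)t}\prod_{l\ne j}|\cot(\phi_j-\phi_l)|.$$
Each $\kappa_j$ has sign $\delta$, and each $\mu_j$ has sign $-\delta$. Put $C_{jl}=1/\cos(\phi_j-\phi_l)$ and $\Lambda_{jl}=-\tan^2(\phi_j-\phi_l)$. Cauchy's determinant formula gives
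$$\tau(E):=\det\big(I+\operatorname{diag}(E_j)\,C\big)=\sum_{\Omega\subset\{1,\dots,M\}}\ \prod_{j\in\Omega}E_j\prod_{\substack{j<l\\ j,l\in\Omega}}\Lambda_{jl}.\tag{15}$$

This has the algebraic form of the AL dark-soliton tau function (Maruno and Ohta, 2006), here with real $w_j$ and complex phases. Parity restrictions on the number of eigenvalues also occur in inverse scattering for the nonlocal NLS equation (Ablowitz et al., 2018).

**Theorem 5.** *The function*
$$Q_n(t)=\frac{p}{|\kappa_1\cdots\kappa_M|^{1/2}}\;\frac{\tau(\kappa_1E_1,\dots,\kappa_ME_M)}{\tau(E_1,\dots,E_M)}\tag{16}$$
*is a bounded solution of (2), (3d) on $\mathbb Z\times\mathbb R$. It is a Casoratian solution of order $N$ over $(p,p)$, but no constrained datum over $(p,p)$ gives it. For $\delta=1$ and $N\ge2$, the angles can be chosen so that $Q_n\to p$ as $n\to\pm\infty$.*

*Proof.* **Boundedness.** At each $(n,t)$ we have $E_j=\pm e^{i\vartheta_j}|E_j|$, with one sign common to all $j$. For either sign, $\tau(E)/\prod_j(1+|E_j|)$ extends continuously to $(|E_j|)\in[0,\infty]^M$.

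At a point of this cube, let $\Omega=\{j:|E_j|>0\}$. The value there is a nonzero multiple of $\det(Z+C_\Omega)$. Here $C_\Omega$ is the principal submatrix and $Z=\operatorname{diag}(1/E_j)_{j\in\Omega}$, with $1/\infty=0$.

Suppose $(Z+C_\Omega)v=0$. Since $C$ is real and symmetric, $\sum_j|v_j|^2\operatorname{Im}(1/E_j)=0$. So $v$ is supported where $|E_j|=\infty$. All principal minors of $C$ are nonzero by (15), and hence $v=0$.

By compactness, $|\tau(E)|\ge c\prod_j(1+|E_j|)$ for some $c>0$. Thus (16) is bounded.

**Casoratian form.** For $\nu\ne0,1,\alpha$, the scalar version of (4) has the solution
$$(x,y)=\Big(\frac{\nu-1}{p},\,1\Big)\nu^ne^{\omega t},\qquad w=\frac{\nu(\nu-1)}{\nu-\alpha},$$
where $\omega=(1+w^{-1})(\nu-1)-\frac12(w-w^{-1})-p^2$. The two numbers
$$\nu_j=\alpha+p\sqrt\alpha\tan\phi_j,\qquad \nu_j'=\alpha-p\sqrt\alpha\cot\phi_j$$
give the same value $w_j$. They satisfy
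$$\frac{\nu_j'}{\nu_j}=\mu_j,\qquad\frac{\nu_j'-1}{\nu_j-1}=\kappa_j,\qquad\omega_j'-\omega_j=\alpha(\mu_j-\mu_j^{-1}),$$
$$\frac{(\nu_j-\nu_l)(\nu_j'-\nu_l')}{(\nu_j-\nu_l')(\nu_j'-\nu_l)}=\Lambda_{jl}.$$
Take $W=\operatorname{diag}(w_0,\dots,w_M)$. In the component $j\ge1$, use a linear combination of these two exponentials. In the component $0$, use one exponential with a further value $\nu_0$.

Expand the determinants row by row. After the factor $\nu^ne^{\omega t}(\nu-\alpha)^{1-N}$ is removed, a row of $F$ consists of fixed polynomials in $\nu$ of degree at most $2N-1$. The same holds for $G$ and $H$ after removing the further factors $\nu-1$ and $w/(\nu-1)$, respectively. Each term is therefore a Vandermonde determinant times these factors and a fixed constant. The constant for $F$ is nonzero, because $\nu$ is not a rational function of $w$.

Summing the terms, with suitable coefficients in the linear combinations, shows that $F$ is a nonzero exponential times $\tau(E)$. So the datum is regular, and
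$$Q=\Gamma\,\frac{\tau(\kappa E)}{\tau(E)},\qquad R=\Gamma'\,\frac{\tau(E/\kappa)}{\tau(E)},$$
where $\Gamma\neq0$ can be chosen freely through $\gamma$. By (A.3) and (A.4) below,
$$\beta_n=\alpha\,\tau_{n+1}\tau_{n-1}/\tau_n^2.\tag{17}$$
The same computation with all $E_j=0$ then gives $\Gamma\Gamma'=p^2$.

**Reduction.** Let $P_j=\prod_{l\neq j}\Lambda_{jl}$. It is positive because $M$ is odd, so $E_j^*(-n,-t)=1/(P_jE_j)$. Replacing $\Omega$ by its complement in (15) gives
$$\tau\big(1/(PE)\big)=\tau(E)\Big/\Big(\prod_jE_j\prod_{j<l}\Lambda_{jl}\Big).\tag{18}$$
Therefore $Q_{-n}^*(-t)=\Gamma^*\kappa_1\cdots\kappa_M\,\tau(E/\kappa)/\tau(E)$. So (3d) holds when $\delta|\Gamma|^2\kappa_1\cdots\kappa_M=p^2$, as in (16).

**Type.** For $\delta=-1$ the type is $-1$. For $\delta=1$, (18) at $t=0$ gives $\tau_{-1}/\tau_0=(\tau_1/\tau_0)^*/(\mu_1\cdots\mu_M)$. By (17),
$$\beta_0=\frac{\alpha\,|\tau_1/\tau_0|^2}{\mu_1\cdots\mu_M}<0,$$
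so the type is again $-1$. The background has type $+1$, and Theorem 2(iii) applies.

**Limits.** On $(0,\chi)$ we have $\kappa(\phi)=\kappa(\chi-\phi)>1$, and $\kappa\to\infty$ as $\phi\to0$. Also, $|\mu|>1$ exactly when $\phi<\chi/2$.

Take $\phi_2,\dots,\phi_M\in(\chi/2,\chi)$. By continuity, some $\phi_1\in(0,\chi/2)$ has $\kappa_1=\kappa_2\cdots\kappa_M$. The limits of (16) as $n\to\pm\infty$ are then $\Gamma\kappa_1$ and $\Gamma\kappa_2\cdots\kappa_M$, and both equal $p$. ∎

## 6 Conclusions

The reduction technique for the sd-mKdV equations has been extended and given a converse. The converse rests on the linearity of (7): a Darboux matrix can be averaged with its reflection without changing the solution. The only obstruction in the family of Deng et al. (2024b) is the sign of $\delta-|Q_0(0)|^2$ for the reverse-space-time complex equation. On plane backgrounds, the background (12) supplies everything that is missed, including the bounded solutions (16).

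Completeness here refers to the Casoratian family, or equivalently to all Darboux transforms of the form (6). Solutions with a pole at $t=0$ are not covered. For a nonconstant background we have shown that at most one further background is needed, but we have not determined when it is needed.

## Appendix A. Proof of Theorem 1

**Corners.** In (7), compare the $w^{N+1}$ terms of the first row and the $w^N$ terms of the second row. This shows that $a^{(N)}$ is independent of $n$, and that
$$\begin{gathered}q_na^{(N)}=b_n^{(N)}+Q_nd_n^{(N)},\qquad c_{n+1}^{(N-1)}+r_nd_{n+1}^{(N)}=R_na^{(N)},\\ q_nc_{n+1}^{(N-1)}+d_{n+1}^{(N)}=R_nb_n^{(N)}+d_n^{(N)}.\end{gathered}\tag{A.1}$$
The $w^0$ terms of the second row and the $w^1$ terms of the first row show that $d^{(0)}$ is independent of $n$, and that
$$\begin{gathered}r_nd^{(0)}=c_n^{(0)}+R_na_n^{(0)},\qquad b_{n+1}^{(1)}+q_na_{n+1}^{(0)}=Q_nd^{(0)},\\ r_nb_{n+1}^{(1)}+a_{n+1}^{(0)}=Q_nc_n^{(0)}+a_n^{(0)}.\end{gathered}\tag{A.2}$$
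Eliminating $b$ and $c$ gives
$$\alpha_nd_{n+1}^{(N)}=\beta_nd_n^{(N)},\qquad\alpha_na_{n+1}^{(0)}=\beta_na_n^{(0)}.\tag{A.3}$$
So all four corners are constant.

**Dimension count.** Let $D$ be a $2\times2$ polynomial matrix with $\det D\not\equiv0$. By the Smith normal form, the space of rows $\mathbb C[w]^2/\mathbb C[w]^2D$ has dimension $\deg\det D$. Multiplication by $w$ on this space has characteristic polynomial proportional to $\det D$.

Consequently, if $\pi_n$ is onto, the rows of $D$ lie in $\ker\pi_n$ and $\deg\det D=2N$, then these rows generate all polynomial rows in the kernel.

**Part (i).** The conditions on each row of $D_n$ form a linear system with determinant
$$f_n=|x_n,\dots,W^{N-1}x_n;\ Wy_n,\dots,W^Ny_n|.$$
Equation (4) and Cramer's rule give
$$\begin{gathered}f_n=\alpha_{n-1}^NF_{n-1}\det W,\qquad a_n^{(0)}=(-1)^N\frac{F_n\det W}{f_n},\qquad d_n^{(N)}=(-1)^N\frac{\gamma F_n}{f_n},\\ q_n-b_n^{(N)}=(-1)^{N-1}\frac{G_n}{f_n},\qquad\gamma r_n-c_n^{(0)}=(-1)^{N-1}\frac{\gamma H_n}{f_n}.\end{gathered}\tag{A.4}$$
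Thus $D_n$ exists and is unique, and its leading and constant coefficients are invertible. Since $F_n\neq0$, $\pi_n$ is onto. The dimension count gives the statements about the kernel and the determinant.

The rows of $D_{n+1}U(q_n,r_n)$ lie in $\ker\pi_n$, so $\tilde U_n=D_{n+1}U(q_n,r_n)D_n^{-1}$ is polynomial. Expansion at $w=\infty$ and $w=0$ gives
$$\tilde U_n=U\Big(\frac{q_n-b_n^{(N)}}{d_n^{(N)}},\ \frac{\gamma r_n-c_n^{(0)}}{a_n^{(0)}}\Big).$$
By (A.4), this is $U(Q_n,R_n)$ with $Q_n,R_n$ as in (5). Taking determinants shows that $\beta_n\ne0$.

For each $n$, the construction also applies near $t=0$. The rows of $w(\partial_tD_n+D_nV_n)$ lie in $\ker\pi_n$, so
$$\partial_tD_n+D_nV_n=\tilde V_nD_n,\qquad\tilde V_n=V^+w+V^0+V^-w^{-1}.\tag{A.5}$$
The extreme powers of $w$ give
$$V^+=\begin{bmatrix}1/2&Q_n\\0&-1/2\end{bmatrix},\qquad V^-=\begin{bmatrix}-1/2&0\\R_n&1/2\end{bmatrix}.$$
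Next compare the $w^N$ terms of the first column and the $w^0$ terms of the second column. With (A.1) and (A.2), they give
$$V^0_{21}=c_n^{(N-1)}+r_{n-1}d_n^{(N)}=R_{n-1},\qquad V^0_{11}=-Q_nV^0_{21},$$
$$\gamma V^0_{12}=b_n^{(1)}+q_{n-1}a_n^{(0)}=\gamma Q_{n-1},\qquad V^0_{22}=-R_nV^0_{12}.$$
So $(\tilde U_n,\tilde V_n)$ is the Lax pair built from $(Q,R)$. It is a gauge transform of a compatible pair, and hence (2) holds.

**Part (ii).** Normalize $\ell_1=1$ and put $\gamma=\ell_2$. The space $\mathbb C[w]^2/\mathbb C[w]^2D_0$ has dimension $2N$. Let $W$ be multiplication by $w$ on it. This map is invertible because $\det D_0\neq0$ at $w=0$. Let $x_0,y_0$ be the classes of $(1,0)$ and $(0,1)$, and extend them by (4).

Every $\pi_n$ is then onto and annihilates the rows of $D_n$, so these rows generate its kernel. The leading coefficient of $D_n$ is invertible, so every nonzero polynomial row in the kernel has degree at least $N$. This says that $F_n(0)\ne0$.

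By uniqueness, $D$ is the matrix of this datum. By (7), the solution (5) agrees with the given solution at $t=0$, and so the two coincide. ∎

**Regularity.** Finally, suppose that no $F_n$ vanishes identically and that (5) has no pole at $t=0$. Then (A.5) is a linear differential equation with analytic coefficients, so $D_n$ is analytic at $t=0$. The traces of $V_n$ and $\tilde V_n$ do not depend on $w$, so Liouville's formula keeps $\deg\det D_n=2N$ there. The map $\pi_n$ stays onto, because (4) preserves the $W$-invariant subspace generated by $x_n,y_n$. The argument of part (ii) now gives $F_n(0)\ne0$.

## References

Ablowitz, M.J., Ladik, J.F., 1976. Nonlinear differential-difference equations and Fourier analysis. J. Math. Phys. 17, 1011.

Ablowitz, M.J., Luo, X.D., Musslimani, Z.H., 2018. Inverse scattering transform for the nonlocal nonlinear Schrödinger equation with nonzero boundary conditions. J. Math. Phys. 59, 011501.

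Ablowitz, M.J., Musslimani, Z.H., 2013. Integrable nonlocal nonlinear Schrödinger equation. Phys. Rev. Lett. 110, 064105.

Ablowitz, M.J., Musslimani, Z.H., 2017. Integrable nonlocal nonlinear equations. Stud. Appl. Math. 139, 7.

Adriazola, J., Kevrekidis, P.G., 2026. An infinite-order Ablowitz-Ladik soliton. arXiv:2612.08515.

Chen, K., Deng, X., Lou, S.Y., Zhang, D.J., 2018. Solutions of nonlocal equations reduced from the AKNS hierarchy. Stud. Appl. Math. 141, 113.

Chen, Y., Feng, B.F., Ling, L., 2021. The robust inverse scattering method for focusing Ablowitz-Ladik equation on the non-vanishing background. Physica D 424, 132954.

Coppini, F., Prinari, B., 2026. Novel periodic solutions and rogue waves of the defocusing scalar and coupled Ablowitz-Ladik systems on a nonzero background. arXiv:2606.05123.

Deng, X., Chen, K., Chen, H., Zhang, D.J., 2024a. The integrable semi-discrete nonlinear Schrödinger equations with nonzero backgrounds: Bilinearization-reduction approach. arXiv:2409.01063.

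Deng, X., Chen, H., Zhao, S.L., Ren, G., 2024b. Bilinearization-reduction approach to the classical and nonlocal semi-discrete modified Korteweg-de Vries equations with nonzero backgrounds. arXiv:2409.06168.

Geng, X., 1989. Darboux transformation of the discrete Ablowitz-Ladik eigenvalue problem. Acta Math. Sci. 9, 21.

Gohberg, I., Lancaster, P., Rodman, L., 1982. Matrix Polynomials. Academic Press.

Liu, Y.H., Guo, R., Zhang, J.W., 2024. Inverse scattering transform for the discrete nonlocal PT symmetric nonlinear Schrödinger equation with nonzero boundary conditions. arXiv:2407.16343.

Maruno, K., Ohta, Y., 2006. Casorati determinant form of dark soliton solutions of the discrete nonlinear Schrödinger equation. J. Phys. Soc. Jpn. 75, 054002.

Mikhailov, A.V., 1981. The reduction problem and the inverse scattering method. Physica D 3, 73.

Neugebauer, G., Meinel, R., 1984. General N-soliton solution of the AKNS class on arbitrary background. Phys. Lett. A 100, 467.

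Ohta, Y., Yang, J., 2014. General rogue waves in the focusing and defocusing Ablowitz-Ladik equations. J. Phys. A 47, 255201.

Shi, C., Feng, B.F., 2026. Soliton solutions on elliptic backgrounds via reductions of the KP-Toda hierarchy. arXiv:2612.02722.

Terng, C.L., Uhlenbeck, K., 2000. Bäcklund transformations and loop group actions. Comm. Pure Appl. Math. 53, 1.

Xu, C., Xu, T., 2026. Inverse scattering theory for the discrete PT-symmetric nonlocal nonlinear Schrödinger equation under arbitrarily large nonzero boundary conditions. arXiv:2603.29302.

Zhang, D.J., Liu, S.M., Deng, X., 2023. The solutions of classical and nonlocal nonlinear Schrödinger equations with nonzero backgrounds: Bilinearisation and reduction approach. Open Commun. Nonlinear Math. Phys. 3, 23.
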